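\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,lmodern}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.54cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bN}{\mathbb N}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bJ}{\mathbb J}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}
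\newcommand{\CE}{\mathsf{CE}}
\newcommand{\oK}{\overline K}
\newcommand{\orho}{\overline\rho}
\newcommand{\dd}{\mathop{}\!\mathrm d}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Mom}{M}

\title[Variational convergence of EDG: a short proof]{A short proof of
variational convergence for the irreversible exchange-driven particle system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35Q70; Secondary 82C22, 60F10, 49J45}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Hoeksema, Lam and
Schlichting that the irreversible exchange-driven particle system converges, in
the sense of the energy-dissipation principle, to the exchange-driven growth
model. A single monotone rounding of cluster distributions provides all recovery
sequences for the energy, below and above the critical density. The dissipation
is an average of two relative entropies plus a linear term, and its lower bound
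holds for kernels of linear growth. Convergence of the curves is read off from
convergence of the fluxes. The argument also gives the large deviation principle
for the canonical ensemble with general weights.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We reprove the main result of Hoeksema, Lam and Schlichting~\cite{HLS}, the
variational convergence of a stochastic particle system with exchange dynamics
in the thermodynamic limit. This includes the $\Gamma$-convergence of the
energies, whose limit records the mass lost to condensation. No result
of~\cite{HLS} is used in the proofs.

\subsection{Setting}

In the exchange-driven growth model~\cite{BK,Sch}, a cluster of size $k$ passes
one particle to a cluster of size $l-1$ at rate $K_t(k,l-1)$. We label this
reaction by $e=(k,l-1)\in E:=\bN\times\bN_0$ and its reverse by $e^*=(l,k-1)$.
The cluster size distribution $c\in\cP(\bN_0)$ evolves by
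\begin{equation}\tag{\textsf{EDG}}
 \dot c=\sum_{e\in E}\kappa_t[c](e)\,\gamma^e,\qquad
 \kappa_t[c](e):=K_t(e)\,c_kc_{l-1},\qquad
 \gamma^e:=\delta_{k-1}+\delta_l-\delta_k-\delta_{l-1}.
\end{equation}
Write $\Mom(c):=\sum_k kc_k$ for the first moment.

The particle system has $N$ particles in $L\ge2$ possibly empty clusters. All
limits are taken along a fixed sequence with $N,L\to\infty$ and
$N/L\to\rho\in(0,\infty)$, and we index objects by $L$ alone. With
$\orho:=\sup N/L$, the limiting and the finite state spaces are
\[
 X:=\{c\in\cP(\bN_0):\Mom(c)\le\orho\},\qquad
 V^L:=\{c\in X: Lc_k\in\bN_0\text{ for all }k,\ \Mom(c)=N/L\}.
\]
The narrow topology on $X$ is that of the $\ell^1$ distance. The function $\Mom$
is lower semicontinuous, and $X$ and $\cP(X)$ are compact.

Reaction $e$ moves $c$ to $c^e:=c+L^{-1}\gamma^e$ at rate $L\kappa^L_t[c](e)$,
where
\begin{equation}\label{eq:rates}
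 \kappa^L_t[c](e):=\tfrac{L}{L-1}\,K_t(e)\,c_k\bigl(c_{l-1}-L^{-1}\delta_{k,l-1}\bigr).
\end{equation}
For $c\in V^L$ this vanishes unless $(c,e)$ lies in the edge set
$E^L:=\{(c,e):c,c^e\in V^L\}$. The map $(c,e)\mapsto(c^e,e^*)$ is an involution
of $E^L$.

\subsection{Variational convergence}

We recall the functionals of~\cite{HLS}. They involve a backward kernel
$K^\dagger$ and a reference measure $\Pi^L\in\cP(V^L)$, both specified in
Section~\ref{sec:ass}. Replacing $K$ by $K^\dagger$ in $\kappa$ and $\kappa^L$
defines $\kappa^\dagger$ and $\kappa^{L,\dagger}$.

For finite non-negative measures $\mu,\nu$ with densities $u,v$ with respect to
a common measure $\Sigma$, let $\|\mu\|$ be the total mass,
$\sqrt{\mu\nu}:=\sqrt{uv}\,\Sigma$, and
\[
 \Ent(\mu|\nu):=\int\phi(u|v)\dd\Sigma,\qquad \phi(u|v):=u\log\frac uv-u+v,
\]
where $\phi(0|v)=v$, and $\phi(u|0)=+\infty$ for $u>0$. We use two standard
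properties. The relative entropy is jointly lower semicontinuous under narrow
convergence of finite non-negative measures on a Polish space
\cite[Section~2]{LMS}, and Young's inequality reads
\begin{equation}\label{eq:young}
 \xi u\le\phi(u|v)+(e^\xi-1)v\qquad\text{for }\xi\in\bR,\ u,v\ge0 .
\end{equation}

A function $\Phi$ on $X$ is \emph{cylindrical} if it is a $C^1_b$ function of
finitely many coordinates. Set
\[
 \nabla^L\Phi(c,e):=L\bigl(\Phi(c^e)-\Phi(c)\bigr),\qquad
 \nabla\Phi(c,e):=\sum_i\gamma^e_i\,\partial_{c_i}\Phi(c).
\]

\begin{definition}[Continuity equations]
Let $(\bC_t)_{t\in[0,T]}\subset\cP(X)$, and let $(\bJ_t)_{t\in[0,T]}$ be a Borel
family of non-negative measures on $X\times E$ with
$\int_0^T\|\bJ_t\|\dd t<\infty$. We write $(\bC,\bJ)\in\CE^\infty$ if, for all
cylindrical $\Phi$ and $0\le s\le t\le T$,
\begin{equation}\label{eq:CE}
 \int\Phi\dd\bC_t-\int\Phi\dd\bC_s=\int_s^t\!\!\int\nabla\Phi\dd\bJ_r\dd r .
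\end{equation}
In particular, $t\mapsto\int\Phi\dd\bC_t$ is continuous. We write
$(\bC,\bJ)\in\CE^L$ if $\bC_t$ is concentrated on $V^L$, $\bJ_t$ is concentrated
on $E^L$, and \eqref{eq:CE} holds with $\nabla^L$ in place of $\nabla$ for every
$\Phi:V^L\to\bR$.
\end{definition}

\begin{definition}[Dissipation potentials]
The forward and backward reference fluxes of a curve $\bC^L$ in $\cP(V^L)$ are
the measures on $E^L$ given by
\[
 \nu^L_t(c,e):=\kappa^L_t[c](e)\,\bC^L_t(c),\qquad
 \check\nu^L_t(c,e):=\kappa^{L,\dagger}_t[c^e](e^*)\,\bC^L_t(c^e).
\]
Those of a curve $\bC$ in $\cP(X)$ are
\[
 \nu_t(\dd c,e):=\kappa_t[c](e)\,\bC_t(\dd c),\qquad
 \check\nu_t(\dd c,e):=\kappa^\dagger_t[c](e^*)\,\bC_t(\dd c).
\]
The dissipation potential and the Fisher information are
\[
 \cR_t(\bC,\bJ):=\Ent(\bJ_t|\Theta_t),\qquad
 \cD_t(\bC):=\|\nu_t\|-\|\Theta_t\|,\qquad\text{where }
 \Theta_t:=\sqrt{\nu_t\check\nu_t}.
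\]
The same formulas with $\nu^L,\check\nu^L$ define $\Theta^L_t$, $\cR^L_t$ and
$\cD^L_t$.
\end{definition}

Expanding the square shows that $\cD_t$ is the squared Hellinger distance of
$\nu_t$ and $\check\nu_t$ plus $\frac12(\|\nu_t\|-\|\check\nu_t\|)$, which is the
form used in~\cite{HLS}. The energies are
\[
 \cE^L(\bC):=\frac1{2L}\Ent(\bC|\Pi^L),\qquad \cE(\bC):=\frac12\int F\dd\bC,
\]
with $F$ as in \eqref{eq:F} below. The energy-dissipation functional is
\[
 \cL(\bC,\bJ):=\cE(\bC_T)-\cE(\bC_0)
 +\int_0^T\bigl(\cR_t(\bC,\bJ)+\cD_t(\bC)\bigr)\dd t,
\]
and $\cL^L$ is defined in the same way.

\subsection{Assumptions}\label{sec:ass}

\begin{assumption}[Kernel]\label{as:K}
We have $K_t(e)=\oK(e)\exp b_t(e)$, where $b$ is bounded and measurable, and
\begin{equation}\label{K1}\tag{$\oK_1$}
 0\le\oK(k,l-1)\le C_{\oK}\,kl\qquad\text{for }k,l\ge1 .
\end{equation}
The rates $\oK(k,0)$ and $\oK(1,k-1)$ are positive, and their ratio has a limit
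in $(0,\infty)$. The weights $w(n):=\prod_{k=1}^n\oK(1,k-1)/\oK(k,0)$ satisfy
detailed balance,
\[
 \oK(k,l-1)\,w(k)w(l-1)=\oK(l,k-1)\,w(l)w(k-1).
\]
\end{assumption}

The last identity restates the Becker--D\"oring condition of~\cite{HLS}. The
backward kernel is defined by
$K_t(e)w(k)w(l-1)=K^\dagger_t(e^*)w(l)w(k-1)$, that is,
$K^\dagger_t(e^*)=\oK(e^*)\exp b_t(e)$. Hence
\begin{equation}\label{eq:Kbound}
 K_t,\ K_t^\dagger\le e^{\|b\|_\infty}\oK .
\end{equation}
For compactness only, we also need sublinear growth:
\begin{equation}\label{K2}\tag{$\oK_2$}
 \oK(k,l-1)\le m(k)m(l)\qquad\text{for some $m$ with }m(k)/k\to0 .
\end{equation}
The bounds on the increments of $\oK$ and $b$ that appear in~\cite{HLS} are not
needed.

The energies depend only on the weights, for which much less is required.

\begin{assumption}[Weights]\label{as:w}
The sequence $w\ge0$ has support $S$ with $\min S<\rho<\sup S$. The sum
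$Z(\lambda):=\sum_ke^{\lambda k}w(k)$ is finite for some $\lambda\in\bR$. Along
the given sequence,
\[
 \cZ^L:=\sum_{\eta\in\bN_0^L:\ \eta_1+\dots+\eta_L=N}\ \prod_{x=1}^Lw(\eta_x)>0 .
\]
\end{assumption}

Assumption~\ref{as:K} implies Assumption~\ref{as:w}, with $S=\bN_0$.

\begin{definition}[Equilibrium measures]\label{def:eq}
The \emph{canonical measure} $\Pi^L\in\cP(V^L)$ is the law of
$L^{-1}\sum_x\delta_{\eta_x}$ when $\eta$ has distribution
$\prod_xw(\eta_x)/\cZ^L$ on $\{\sum_x\eta_x=N\}$.

Let $\lambda_c:=\sup\{\lambda:Z(\lambda)<\infty\}$ and
$\omega^\lambda_k:=e^{\lambda k}w(k)/Z(\lambda)$. On $(-\infty,\lambda_c)$, the
mean $\Mom(\omega^\lambda)=(\log Z)'(\lambda)$ increases continuously and
strictly from $\min S$ to the \emph{critical density} $\rho_c\le\infty$.
If $\rho<\rho_c$, let $\lambda_*$ solve $\Mom(\omega^{\lambda_*})=\rho$.
If $\rho\ge\rho_c$, let $\lambda_*:=\lambda_c$. Finally, set
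\[
 \omega:=\omega^{\lambda_*},\qquad \sigma:=\lambda_c-\lambda_*\in[0,\infty],
\]
and, with the convention $\infty\cdot0=0$,
\begin{equation}\label{eq:F}
 F(c):=\begin{cases}
 \Ent(c|\omega)+\sigma\,(\rho-\Mom(c))&\text{if }\Mom(c)\le\rho,\\
 +\infty&\text{otherwise.}\end{cases}
\end{equation}
\end{definition}

The case $\rho\ge\rho_c$ is well defined. There $\lambda_c<\infty$, since
otherwise $\rho_c=\sup S>\rho$. As $(\log Z)'\le\rho_c$, monotone convergence
then gives $Z(\lambda_c)<\infty$ and $\Mom(\omega^{\lambda_c})=\rho_c$. In all
cases $\Mom(\omega)=\rho\wedge\rho_c$, and either $\Mom(\omega)=\rho$ or
$\sigma=0$. Therefore
\begin{equation}\label{eq:Fomega}
 F(\omega)=0 .
\end{equation}
In the notation of~\cite{HLS}, $\omega=\omega^{\rho\wedge\rho_c}$,
$\sigma=(\lambda_c-\lambda(\rho))_+$ and $\cE=\cE^{\rho\wedge\rho_c}$.

\subsection{Main results}

The two theorems below are Theorems~1.8 and~1.11 of~\cite{HLS}.

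\begin{theorem}[$\Gamma$-convergence of energy]\label{thm:energy}
Under Assumption~\ref{as:w}, the functionals $L^{-1}\Ent(\,\cdot\,|\Pi^L)$ are
equicoercive on $\cP(X)$ and $\Gamma$-converge in the narrow topology to
$\bC\mapsto\int F\dd\bC$. The measures $\Pi^L$ are exponentially tight and
satisfy the large deviation principle with speed $L$ and rate function $F$.
\end{theorem}

\begin{remark}
The weights may have gaps or finite support, and $\lambda_c$ may be infinite.
The condition $\cZ^L>0$ is needed to define $\Pi^L$, and it forces
$\min S\le\rho\le\sup S$. The two endpoints, where $\lambda_*$ is not defined,
are trivial. There every sequence of finite entropy, including $\Pi^L$, converges
to the Dirac mass at $\delta_\rho$, so the theorem holds with
$F=\Ent(\,\cdot\,|\delta_\rho)$.
\end{remark}

\begin{definition}[Convergence of pairs]\label{def:conv}
A sequence $(\bC^L,\bJ^L)\in\CE^L$ \emph{converges} to $(\bC,\bJ)$ if
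$\bC^L_t\to\bC_t$ narrowly for every $t\in[0,T]$, and
$\bJ^L_r\dd r\to\bJ_r\dd r$ narrowly on $[s,t]\times X\times E$ for all
$0\le s\le t\le T$.
\end{definition}

\begin{theorem}[EDP convergence]\label{thm:EDP}
Let Assumption~\ref{as:K} hold.
\begin{enumerate}[(a)]
\item The energies $\cE^L$ $\Gamma$-converge to $\cE$ in the narrow topology of
$\cP(X)$.
\item If $(\bC^L,\bJ^L)\in\CE^L$ converges to $(\bC,\bJ)\in\CE^\infty$, then
\begin{equation}\label{eq:lsc}
 \liminf_{L\to\infty}\int_0^T\bigl(\cR^L_t(\bC^L,\bJ^L)+\cD^L_t(\bC^L)\bigr)\dd t
 \ge\int_0^T\bigl(\cR_t(\bC,\bJ)+\cD_t(\bC)\bigr)\dd t .
\end{equation}
If in addition
\begin{equation}\label{eq:Rbound}
 C_\cR:=\sup_L\int_0^T\cR^L_t(\bC^L,\bJ^L)\dd t<\infty,
\end{equation}
then $\bJ_t\ll\Theta_t$ for almost every $t$.
\item Under \eqref{K2}, every sequence $(\bC^L,\bJ^L)\in\CE^L$
satisfying \eqref{eq:Rbound} has a subsequence converging to some
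$(\bC,\bJ)\in\CE^\infty$. Each $\bC_t$ is concentrated on $\{\Mom\le\rho\}$.
\end{enumerate}
\end{theorem}

\begin{corollary}[Lower semicontinuity of the energy-dissipation functional]
\label{cor:EDF}
In the setting of Theorem~\ref{thm:EDP}(b), suppose that
$\cE^L(\bC^L_0)\to\cE(\bC_0)<\infty$. Then
\[
 \cL(\bC,\bJ)\le\liminf_{L\to\infty}\cL^L(\bC^L,\bJ^L).
\]
\end{corollary}

This contains \cite[Theorem~1.12]{HLS}. In~\cite{HLS} these results are then
combined with chain rules and a superposition principle to obtain convergence of
solutions and propagation of chaos. We do not revisit those applications.

\subsection{Relations to previous works}

\subsubsection*{Variational convergence}
The scheme of Theorem~\ref{thm:EDP} goes back to Sandier and Serfaty~\cite{SS}.
It was applied to mean-field jump processes in~\cite{EFLS} and, with one-way
fluxes, in~\cite{HT,Hoe}. For the exchange-driven model, the mean-field limit was
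derived by probabilistic methods in~\cite{GJ}. The only earlier proof of
Theorem~\ref{thm:EDP} that we know is that of~\cite{HLS}.

\subsubsection*{The energy}
Rate functions with a defect term as in \eqref{eq:F} occur
in~\cite{BBBC,Nam,Sun}. The asymptotics of $\cZ^L$ for general weights are
treated in~\cite{Jan}, and the equivalence of the two forms of
Theorem~\ref{thm:energy} is due to Mariani~\cite{Mar}. We do not need these
results. We do borrow three ideas, all present in~\cite{HLS}: the classical
method of types \cite[Section~2.1]{DZ}, exponential tilting for the lower bound,
and storing missing mass in clusters whose sizes realise the exponential decay
rate of $w$.

The simplification is in the upper bound. In~\cite{HLS} it passes through a
relaxation theorem, a normalisation in three cases, a reduction to Dirac masses,
a density lemma, a measurable selection and diagonal arguments.
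Lemma~\ref{lem:round} replaces all of these by one explicit map, which rounds
every frequency \emph{down}. Rounding down gives dominated convergence of the
entropy, so the map applies directly to every $c$ with $F(c)<\infty$, and its
push-forward to every $\bC$ of finite energy. Applied to $\omega$, it also
determines the normalising constant.

\subsubsection*{Dissipation and compactness}
Identity \eqref{eq:split} expresses the known origin of the functional as an
average of a flux rate function and its time reversal; see~\cite{HT,Hoe}. We use
it in place of the Reshetnyak-type theorem on a doubled state space
in~\cite{HLS}. The proof there also relies on continuity of the total jump rate,
which is established under \eqref{K2}. We control large clusters through the
flux instead, so that \eqref{K1} suffices for (b). Deriving compactness of fluxes
from \eqref{eq:young} is standard~\cite{PRST,HLS}. Once the fluxes converge, the
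continuity equation gives convergence of the curves, so neither the exchange
metric nor an Arzel\`a--Ascoli theorem is required.

\subsection{Structure of this paper}
Section~\ref{sec:energy} proves Theorem~\ref{thm:energy}.
Section~\ref{sec:conv} treats compactness and the dissipation, and completes the
proofs of Theorem~\ref{thm:EDP} and Corollary~\ref{cor:EDF}.

\section{\texorpdfstring{$\Gamma$}{Gamma}-convergence of energies}\label{sec:energy}

In this section only Assumption~\ref{as:w} is in force. Replacing $w$ by $\omega$
does not change $\Pi^L$. Thus $\Pi^L$ is the law of the empirical measure of $L$
independent samples from $\omega$, conditioned to have sum $N$. Let
$z_L\in(0,1]$ be the probability of that event.

\subsection{A counting estimate}

\begin{lemma}[Method of types]\label{lem:types}
There are $\varepsilon_L\to0$ such that $|V^L|\le e^{L\varepsilon_L}$ and
\[
 e^{-L\Ent(c|\omega)-L\varepsilon_L}\le z_L\,\Pi^L(c)\le e^{-L\Ent(c|\omega)}
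 \qquad\text{for all }c\in V^L .
\]
\end{lemma}

\begin{proof}
If $c\in V^L$ has $h$ non-zero entries, then $N\ge0+1+\dots+(h-1)$, so
$h\le h_L:=\sqrt{2N}+1$. Listing the pairs $(k,Lc_k)$ with $c_k>0$ gives
$|V^L|\le((N+1)(L+1))^{h_L}$. With $n_k:=Lc_k$, the multinomial formula reads
\[
 z_L\Pi^L(c)=e^{-L\Ent(c|\omega)}P(c),\qquad
 P(c):=L!\prod_{k:\,n_k>0}\frac{c_k^{n_k}}{n_k!}.
\]
Being a multinomial probability, $P(c)$ is at most $1$. The bounds
$(n/e)^n\le n!\le en(n/e)^n$ for $n\ge1$ give $P(c)\ge(eL)^{-h_L}$. Since
$h_L=O(\sqrt L)$, we may take $\varepsilon_L=O(L^{-1/2}\log L)$.
\end{proof}

\subsection{Explicit recovery sequence}

\begin{lemma}[Monotone rounding]\label{lem:round}
There are a constant $C$ and, for all large $L$, Borel maps
$\Lambda_L:\{F<\infty\}\to V^L$ such that, whenever $F(c)<\infty$,
\[
 \Lambda_Lc\to c,\qquad
 \limsup_{L\to\infty}\Ent(\Lambda_Lc|\omega)\le F(c),\qquad
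 \Ent(\Lambda_Lc|\omega)\le F(c)+C .
\]
\end{lemma}

\begin{proof}
In Steps 1--3 we assume $0,1\in S$. This covers the weights of
Assumption~\ref{as:K}.

\smallskip\noindent\emph{Step 1: Construction.}
By the Cauchy--Hadamard formula, $\sigma=\liminf_k|\log\omega_k|/k$. If
$\sigma<\infty$, we can therefore choose sizes $a=a_L\in S$ with
\[
 a\to\infty,\qquad a\le\sqrt L,\qquad |\log\omega_a|/a\to\sigma .
\]
If $\sigma=\infty$, we fix one $a\in S$ with $a>\rho$. In both cases
$|\log\omega_a|/a$ is bounded.

Let $F(c)<\infty$. For an integer $0\le n\le L$, put
$r(n):=N-\sum_kk\lfloor nc_k\rfloor$, and call $n$ \emph{admissible} if
\begin{equation}\label{eq:adm}
 r(n)\ge0\qquad\text{and}\qquad n+r(n)/a+a\le L .
\end{equation}
The value $n=0$ is admissible once $N/a+a\le L$, which holds for large $L$
regardless of $c$. Take the largest admissible $n$ and write $r(n)=qa+s$ with
integers $q\ge0$ and $0\le s<a$. Form a configuration from
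\begin{itemize}
\item the \emph{bulk}: $\lfloor nc_k\rfloor$ clusters of size $k$, for each $k\ge0$;
\item $q$ clusters of size $a$ and $s$ clusters of size $1$;
\item as many empty clusters as are needed to reach $L$ clusters.
\end{itemize}
By \eqref{eq:adm}, the first two groups contain at most $L$ clusters. The total
number of particles is $N$. Let $\Lambda_Lc\in V^L$ be the empirical measure of
this configuration. It is a Borel function of $c$.

\smallskip\noindent\emph{Step 2: The bulk exhausts $c$.}
Fix $\theta\in(0,1)$. Dominated convergence gives
$r(\lfloor\theta L\rfloor)/L\to\rho-\theta\Mom(c)>0$. So for
$n=\lfloor\theta L\rfloor$, the quantity $(n+r(n)/a+a)/L$ tends to $\theta$ if
$\sigma<\infty$. If $\sigma=\infty$, then $\Mom(c)=\rho$ and it tends to
$\theta+(1-\theta)\rho/a$. Both limits are less than $1$, so
$\lfloor\theta L\rfloor$ is eventually admissible. Hence the largest admissible
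$n$ satisfies $n/L\to1$.

The bulk frequencies $p_k:=\lfloor nc_k\rfloor/L$ thus obey $p_k\le c_k$ and
$p_k\to c_k$. By dominated convergence and $s=o(L)$,
\begin{equation}\label{eq:bulk}
 \beta:=\sum_kp_k\to1,\qquad
 \frac{qa}L=\frac{N-s}L-\sum_kkp_k\to\rho-\Mom(c).
\end{equation}
Both $c$ and $\Lambda_Lc$ dominate $p$, so
$\|\Lambda_Lc-c\|_{\ell^1}\le2(1-\beta)\to0$.

\smallskip\noindent\emph{Step 3: The entropy.}
The measure $\Lambda_Lc$ is a convex combination of $p/\beta$, $\delta_a$,
$\delta_1$ and $\delta_0$. With $C_1:=\max_{k\in\{0,1\}}|\log\omega_k|$,
convexity of the entropy gives
\begin{equation}\label{eq:convex}
 \Ent(\Lambda_Lc|\omega)\le\sum_kp_k\log\frac{p_k}{\omega_k}
 +\frac{qa}L\cdot\frac{|\log\omega_a|}a-\beta\log\beta+(1-\beta)C_1 .
\end{equation}
Because $0\le p_k\le c_k$, we have
\[
 -\omega_k\le p_k\log\frac{p_k}{\omega_k}\le\Bigl(c_k\log\frac{c_k}{\omega_k}\Bigr)_+,
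 \qquad
 \sum_k\Bigl(c_k\log\frac{c_k}{\omega_k}\Bigr)_+\le\Ent(c|\omega)+1 .
\]
So the first term of \eqref{eq:convex} is at most $F(c)+1$, and it converges to
$\Ent(c|\omega)$ by dominated convergence. The other terms are bounded uniformly
in $c$ and $L$, since $qa\le N$. By \eqref{eq:bulk}, the last two tend to $0$ and
the second tends to $\sigma(\rho-\Mom(c))$. When $\sigma=\infty$ this limit is
$0$, because $a$ is fixed and $\Mom(c)=\rho$.

\smallskip\noindent\emph{Step 4: General supports.}
Let $k_0:=\min S$ and $d:=\gcd(S-k_0)$. Since $\cZ^L>0$, the number $d$ divides
$N-k_0L$. Relabel sizes by $k\mapsto(k-k_0)/d$, and replace $N$, $\rho$, $\sigma$
by $(N-k_0L)/d$, $(\rho-k_0)/d$, $d\sigma$. This preserves $\Ent(c|\omega)$ and
$F(c)$, so we may assume $0\in S$ and $\gcd S=1$. Then there are a finite set
$S_0\subset S\setminus\{0\}$ and an integer $s_0$ such that every integer
$s\ge s_0$ is a sum of elements of $S_0$, necessarily at most $s$ of them.

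Replace \eqref{eq:adm} by $r(n)\ge s_0$ and $n+r(n)/a+a+s_0\le L$. Write
$r(n)=qa+s$ with $s_0\le s<s_0+a$, and store the last $s$ particles in clusters
with sizes in $S_0$. Steps 1--3 now apply with
$C_1:=\max_{k\in S_0\cup\{0\}}|\log\omega_k|$.
\end{proof}

\subsection{Proof of \texorpdfstring{$\Gamma$}{Gamma}-convergence}

We first note that
\begin{equation}\label{eq:conc}
 \bC^L\in\cP(V^L),\quad\bC^L\to\bC\qquad\Longrightarrow\qquad\bC(\Mom\le\rho)=1 .
\end{equation}
Indeed, for each $\varepsilon>0$ the closed set $\{\Mom\le\rho+\varepsilon\}$
eventually has full $\bC^L$-measure, and the Portmanteau theorem applies.

\begin{proof}[Proof of Theorem~\ref{thm:energy}]
Equicoercivity and exponential tightness hold because $\cP(X)$ and $X$ are
compact.

\smallskip\noindent\emph{Step 1: Normalisation.}
Lemma~\ref{lem:types} at the point $\Lambda_L\omega$ gives
\[
 0\le-L^{-1}\log z_L\le\Ent(\Lambda_L\omega|\omega)+\varepsilon_L .
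\]
The right-hand side tends to $0$ by Lemma~\ref{lem:round} and \eqref{eq:Fomega}.
Hence
\begin{equation}\label{eq:point}
 \Pi^L(c)=\exp\bigl(-L\Ent(c|\omega)+o(L)\bigr)\qquad\text{uniformly in }c\in V^L .
\end{equation}
Every $\bC\in\cP(V^L)$ satisfies
$0\le-\sum_c\bC(c)\log\bC(c)\le\log|V^L|=o(L)$. Consequently,
\begin{equation}\label{eq:reduce}
 \frac1L\Ent(\bC|\Pi^L)=\int\Ent(c|\omega)\,\bC(\dd c)+o(1)
 \qquad\text{uniformly in }\bC\in\cP(V^L),
\end{equation}
where the two sides are infinite simultaneously.

\smallskip\noindent\emph{Step 2: Lower bound.}
For real $\tau<\sigma$ and $c\in X$, let
\[
 F_\tau(c):=\Ent(c|\omega)+\tau(\rho-\Mom(c))
 =\Ent(c|\omega^{\lambda_*+\tau})+\tau\rho-\log\frac{Z(\lambda_*+\tau)}{Z(\lambda_*)} .
\]
The second expression shows that $F_\tau$ is lower semicontinuous and bounded
below. The first shows that $F=\sup_{\tau<\sigma}F_\tau$, so $F$ is lower
semicontinuous as well.

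Let $\bC^L\to\bC$. Terms with $\bC^L\notin\cP(V^L)$ have infinite entropy, so we
may assume $\bC^L\in\cP(V^L)$. On $V^L$ we have
$\Ent(c|\omega)=F_\tau(c)-\tau(\rho-N/L)$. Thus \eqref{eq:reduce} yields
\[
 \liminf_{L\to\infty}\frac1L\Ent(\bC^L|\Pi^L)
 =\liminf_{L\to\infty}\int F_\tau\dd\bC^L\ge\int F_\tau\dd\bC .
\]
By \eqref{eq:conc}, $F_\tau\uparrow F$ holds $\bC$-almost everywhere as
$\tau\uparrow\sigma$. Monotone convergence gives the lower bound $\int F\dd\bC$.

\smallskip\noindent\emph{Step 3: Upper bound.}
We may assume $\int F\dd\bC<\infty$. Set $\bC^L:=(\Lambda_L)_\#\bC$. Since
$\Lambda_Lc\to c$ for $\bC$-almost every $c$, we have $\bC^L\to\bC$. By
\eqref{eq:reduce}, Lemma~\ref{lem:round} and Fatou's lemma with majorant $F+C$,
\[
 \limsup_{L\to\infty}\frac1L\Ent(\bC^L|\Pi^L)
 =\limsup_{L\to\infty}\int\Ent(\Lambda_Lc|\omega)\,\bC(\dd c)\le\int F\dd\bC .
\]

\smallskip\noindent\emph{Step 4: Large deviations.}
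Let $G$ be open and $c\in G$ with $F(c)<\infty$. Eventually $\Lambda_Lc\in G$, so
\eqref{eq:point} gives $\liminf L^{-1}\log\Pi^L(G)\ge-F(c)$.

Let $A$ be closed, and let $c^L$ maximise $\Pi^L$ on $A\cap V^L$ when this set is
non-empty. Then $\Pi^L(A)\le e^{o(L)}\Pi^L(c^L)$. Every subsequence of $(c^L)$ has
a further subsequence converging to some $c\in A$. Along it, Step~2 for
$\delta_{c^L}$ gives $\limsup L^{-1}\log\Pi^L(c^L)\le-F(c)$. Hence
$\limsup L^{-1}\log\Pi^L(A)\le-\inf_AF$.
\end{proof}

\section{Convergence of curves and fluxes}\label{sec:conv}

Now let Assumption~\ref{as:K} hold. Put
\[
 E_n:=\{(k,l-1):1\le k,l\le n\},\qquad
 \Omega:=[0,T]\times X\times E,\qquad \Omega_n:=[0,T]\times X\times E_n .
\]
Each $\Omega_n$ is compact and open in $\Omega$, so narrow convergence on $\Omega$
implies narrow convergence on $\Omega_n$ and on its complement. Dropping the time
index denotes the measure on $\Omega$, as in $\bJ=\bJ_t\dd t$. By disintegration,
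$\Ent(\bJ|\Theta)=\int_0^T\Ent(\bJ_t|\Theta_t)\dd t$.

\subsection{The reference fluxes}

\begin{lemma}\label{lem:ref}
Let $\bC^L$ and $\bC$ be Borel curves in $\cP(V^L)$ and $\cP(X)$, respectively.
\begin{enumerate}[(i)]
\item The measures $\nu^L_t,\check\nu^L_t,\Theta^L_t,\nu_t,\check\nu_t,\Theta_t$
have mass at most $C_K:=2e^{\|b\|_\infty}C_{\oK}\,\orho(\orho+1)$.
\item Under \eqref{K2}, $\sup_L\Theta^L(\Omega\setminus\Omega_n)\to0$ as
$n\to\infty$.
\item If $\bC^L_t\to\bC_t$ for every $t$, then $\nu^L\to\nu$ and
$\check\nu^L\to\check\nu$ narrowly on each $\Omega_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $X$ we have $\sum_{k,l\ge1}kl\,c_kc_{l-1}\le\orho(\orho+1)$. Let $A\subset E$
be invariant under $e\mapsto e^*$. By \eqref{eq:rates}, \eqref{eq:Kbound} and the
involution $(c,e)\mapsto(c^e,e^*)$, each of
$\nu^L_t,\check\nu^L_t,\nu_t,\check\nu_t$ gives $X\times A$ mass at most
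\[
 2e^{\|b\|_\infty}\orho(\orho+1)\sup_{(k,l-1)\in A}\frac{\oK(k,l-1)}{kl}.
\]
The geometric means inherit this bound. Taking $A=E$ proves (i). Taking
$A=E\setminus E_n$ proves (ii), since $m(k)m(l)/(kl)\to0$ as
$\max(k,l)\to\infty$.

For (iii), fix $e$ and $f\in C([0,T]\times X)$. Changing variables in the second
integral, we have
\begin{align*}
 \int f\dd\nu^L_t(\cdot,e)&=\int f(t,c)\,\kappa^L_t[c](e)\,\bC^L_t(\dd c),\\
 \int f\dd\check\nu^L_t(\cdot,e)
 &=\int f(t,c^{e^*})\,\kappa^{L,\dagger}_t[c](e^*)\,\bC^L_t(\dd c),
\end{align*}
where terms with vanishing rate are omitted. Here
$\|c^{e^*}-c\|_{\ell^1}\le4/L$, and the rates differ from $\kappa_t[c](e)$ and
$\kappa^\dagger_t[c](e^*)$ by $O(1/L)$, uniformly in $t$ and $c$. The limiting
rates are bounded and continuous in $c$. So both integrals converge to the
required limits for each $t$. Bounded convergence in $t$ finishes the proof.
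\end{proof}

\subsection{Compactness of curves and fluxes}

\begin{proposition}\label{prop:compact}
Under \eqref{K2} and \eqref{eq:Rbound}, a subsequence of
$(\bC^L,\bJ^L)\in\CE^L$ converges to some $(\bC,\bJ)\in\CE^\infty$.
\end{proposition}

\begin{proof}
\emph{Step 1: Fluxes.}
Integrating \eqref{eq:young} over a Borel set $B\subset\Omega$ gives
\begin{equation}\label{eq:JB}
 \bJ^L(B)\le\xi^{-1}\bigl(C_\cR+e^\xi\,\Theta^L(B)\bigr)\qquad\text{for all }\xi>0 .
\end{equation}
With $B=\Omega$, Lemma~\ref{lem:ref}(i) shows that the masses of $\bJ^L$ are
bounded. With $B=\Omega\setminus\Omega_n$, letting $n\to\infty$ and then
$\xi\to\infty$, Lemma~\ref{lem:ref}(ii) shows that $(\bJ^L)$ is tight. Pass to a
subsequence along which $\bJ^L\to\bJ$ and $\bC^L_0\to\bC_0$ narrowly.

For relatively open $I\subset[0,T]$, \eqref{eq:JB} and the Portmanteau theorem
give
\[
 \bJ(I\times X\times E)\le\xi^{-1}\bigl(C_\cR+e^\xi C_K|I|\bigr).
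\]
Covering a Lebesgue null set by open sets of small measure and then letting
$\xi\to\infty$, we see that the time marginal of $\bJ$ is absolutely continuous.
Hence $\bJ=\bJ_t\dd t$ for a Borel family $(\bJ_t)$. No time slice carries mass,
so $\bJ^L\to\bJ$ narrowly on each $[s,t]\times X\times E$.

\smallskip\noindent\emph{Step 2: Curves.}
Let $\Phi$ be cylindrical. Then $\nabla\Phi$ is bounded and continuous on
$X\times E$. The finitely many non-zero partial derivatives of $\Phi$ are
uniformly continuous on $[0,1]^{\bN_0}$, so
$\sup_{E^L}|\nabla^L\Phi-\nabla\Phi|\to0$. Therefore, for every $t$,
\[
 \int\Phi\dd\bC^L_t
 =\int\Phi\dd\bC^L_0+\int_0^t\!\!\int\nabla^L\Phi\dd\bJ^L_r\dd r
 \longrightarrow\int\Phi\dd\bC_0+\int_0^t\!\!\int\nabla\Phi\dd\bJ_r\dd r .
\]
Cylindrical functions are dense in $C(X)$ by the Stone--Weierstrass theorem. So
$(\bC^L_t)_L$ has exactly one limit point $\bC_t$ in the compact space $\cP(X)$,
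and it converges to this point. The display then gives \eqref{eq:CE}.
\end{proof}

\subsection{Lower semicontinuity of dissipation potentials}

\begin{proposition}\label{prop:lsc}
If $(\bC^L,\bJ^L)\in\CE^L$ converges to $(\bC,\bJ)$, then \eqref{eq:lsc} holds.
\end{proposition}

\begin{proof}
For $j,u,v\ge0$, let $\alpha(j,u,v):=\phi(j|\sqrt{uv})+u-\sqrt{uv}$. Then
\begin{align}
 \alpha(j,u,v)&=\tfrac12\phi(j|u)+\tfrac12\phi(j|v)+\tfrac12(u-v),\label{eq:split}\\
 \alpha(j,u,v)&\ge-\xi j-e^{-\xi}\sqrt{uv}\qquad\text{for }\xi\ge0 .\label{eq:tail}
\end{align}
Both sides of \eqref{eq:split} equal $j\log(j/\sqrt{uv})-j+u$ if $juv>0$. They
equal $u$ if $j=0$, and $+\infty$ if $j>0=uv$. Inequality \eqref{eq:tail} follows
from \eqref{eq:young} with $-\xi$ in place of $\xi$, together with $u\ge0$.

For a Borel set $B\subset\Omega$ and a measure $\Sigma$ dominating
$\bJ,\nu,\check\nu$, define
\[
 \cA(B):=\int_B\alpha\Bigl(\frac{\dd\bJ}{\dd\Sigma},\frac{\dd\nu}{\dd\Sigma},
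 \frac{\dd\check\nu}{\dd\Sigma}\Bigr)\dd\Sigma ,
\]
and define $\cA^L$ likewise. These set functions are countably additive, with
negative parts bounded by $\Theta$ and $\Theta^L$. The claim is that
$\liminf\cA^L(\Omega)\ge\cA(\Omega)$.

On $\Omega_n$, the three measures $\bJ^L,\nu^L,\check\nu^L$ converge narrowly, by
assumption and Lemma~\ref{lem:ref}(iii). By \eqref{eq:split} and lower
semicontinuity of the relative entropy,
\[
 \liminf_{L\to\infty}\cA^L(\Omega_n)\ge\cA(\Omega_n).
\]
On the complement, \eqref{eq:tail} and Lemma~\ref{lem:ref}(i) give
\[
 \cA^L(\Omega\setminus\Omega_n)\ge-\xi\,\bJ^L(\Omega\setminus\Omega_n)-e^{-\xi}C_KT .
\]
Since $\bJ^L(\Omega\setminus\Omega_n)\to\bJ(\Omega\setminus\Omega_n)$, adding the
two bounds yields
\[
 \liminf_{L\to\infty}\cA^L(\Omega)
 \ge\cA(\Omega_n)-\xi\,\bJ(\Omega\setminus\Omega_n)-e^{-\xi}C_KT .
\]
Let $n\to\infty$, using that $\bJ$ is finite, and then let $\xi\to\infty$.
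\end{proof}

\subsection{Proof of main results}

\begin{proof}[Proof of Theorem~\ref{thm:EDP}]
Part (a) is Theorem~\ref{thm:energy} divided by $2$. The inequality in (b) is
Proposition~\ref{prop:lsc}. By Lemma~\ref{lem:ref}(i), $|\cD^L_t|$ and $|\cD_t|$
are at most $C_K$. So \eqref{eq:lsc} and \eqref{eq:Rbound} imply
\[
 \int_0^T\Ent(\bJ_t|\Theta_t)\dd t\le C_\cR+2C_KT<\infty,
\]
and hence $\bJ_t\ll\Theta_t$ for almost every $t$. Part (c) follows from
Proposition~\ref{prop:compact} and \eqref{eq:conc}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:EDF}]
Add the lower bound of Theorem~\ref{thm:EDP}(a) at time $T$ to \eqref{eq:lsc}, and
subtract the convergent initial energies.
\end{proof}

\end{document}
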